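\documentclass[10pt,conference,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb}

\newtheorem{dfn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\newcommand{\E}{\mathsf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Yd}{Y_{\mathrm{d}}}
\newcommand{\RAF}{R_{\mathrm{AF}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\lin}{lin}

\begin{document}

\title{Sending a Message over a Gaussian Two-Relay Diamond Network:
The Capacity at High Relay Power}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
  We study the Gaussian parallel relay network of Schein and Gallager,
  in which two relays observe the source's codeword in independent
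  noises and reach the destination over a Gaussian multiple-access
  channel. The source may use any codebook, and the relays may apply
  any block mappings. We ask for the capacity.

  For the symmetric network we prove that, at every source power,
  uncoded relaying (amplify-and-forward) achieves the capacity once
  the relay power exceeds a finite threshold. The capacity is then
  given by a closed-form expression that lies strictly below the
  cut-set bound.
\end{abstract}

\section{Introduction}
We study a source that communicates with a destination only through
two relays. Each relay hears the source in its own Gaussian noise, and
the relays share a Gaussian multiple-access channel (MAC) to the
destination. The capacity of this network has been open since Schein
and Gallager introduced it \cite{SG,Schein}. We determine it in the
symmetric case for every source signal-to-noise ratio (SNR) $P$ and
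every total relay SNR $Q$ above a finite threshold $Q_0(P)$. It equals
\[
  \frac12\log\Bigl(1+\frac{2PQ}{1+P+Q}\Bigr),
\]
the rate obtained when each relay merely scales what it hears.

To our knowledge, the capacity of this network was previously known
only where it meets a cut-set bound. Amplify-and-forward was known to
be optimal in the limit of infinite relay power \cite{Schein} or of
infinitely many relays \cite{GV}, and the capacity was known to within
a constant number of bits \cite{ADT,ND}. Better schemes exist for some
SNRs \cite{KKEZ,RGK,PE}. Converses that improve on the cut-set bound
are known when bit-pipes replace the first hop \cite{KLC,BK} or the
second hop \cite{GLL}, and for single-relay channels \cite{WO,EGN}.
In our network both hops are noisy, and the converse is tight at
finite SNR.

Our starting point is the work of Lapidoth and Tinguely \cite{LT} on
sending a bi-variate Gaussian source over a Gaussian MAC; see also
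\cite{Gastpar}. They observe that separate encoders cannot make their
signals more correlated than their Gaussian observations \cite{Wits}.
This limits the coherent gain on the MAC to that of uncoded
transmission, which is then optimal in a range of SNRs. We apply this
idea to the relays. The difference is that the relays' observations
need not be Gaussian, since their law is set by the codebook. We
therefore bound the coherent gain through entropies, and we show that
a codebook loses more by being non-Gaussian than the relays can gain
from it.

Several tools are borrowed. The auxiliary variable in
Lemma~\ref{lem:mac} is Ozarow's \cite{Ozarow}; it was brought to
diamond networks in \cite{KLC,BK}. Genies that are useless under
Gaussian signalling come from the interference channel; see, e.g.,
\cite{AV}. Measuring an encoder by the information it conveys about
its own noise, and conditioning so as to make the observations
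independent, come from multiterminal source coding \cite{Oohama,WA}.
The monotonicity in Lemma~\ref{lem:g}, and that of the profile $\psi$
below, are forms of the single-crossing property \cite{GWSV}.

\section{Problem Statement}

In a block of $n$ channel uses the source sends $X\in\R^n$. Relay~$i$
observes $Y_i$ and sends $X_i$, and the destination observes $\Yd$,
where
\[
  Y_i=X+Z_i,\quad i=1,2,\qquad\qquad \Yd=X_1+X_2+Z_{\mathrm d}.
\]
The vectors $Z_1,Z_2,Z_{\mathrm d}$ are standard Gaussian and are
independent of each other and of the message. Logarithms are natural.

\begin{dfn}
  Given $P,Q>0$, a rate $R$ is achievable if for each $n$ there exist
  an encoder that maps a message uniform on
  $\{1,\ldots,\lceil e^{nR}\rceil\}$ to $X$, measurable relay mappings
  $f_i\colon\R^n\to\R^n$ with $X_i=f_i(Y_i)$, and a decoder that
  observes $\Yd$, such that
  \begin{equation}\label{eq:power}
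    \frac1n\E|X|^2\le P,\qquad
    \frac1n\E|X_1|^2+\frac1n\E|X_2|^2\le Q,
  \end{equation}
  and such that the probability of error tends to zero with $n$.
\end{dfn}

We seek the supremum $C(P,Q)$ of the achievable rates. Throughout,
\[
  \RAF(P,Q)=\frac12\log\Bigl(1+\frac{2PQ}{1+P+Q}\Bigr).
\]

\section{Preliminary Remarks}\label{sec:remarks}
We begin with three remarks. Two are reductions, and the third
explains why the correlation bound of \cite{LT} cannot be applied as
it stands.

\begin{enumerate}
\item Any symmetric choice of gains and noise variances reduces to the
  above by scaling. The relays are allowed to be noncausal and to
  share their power. Amplify-and-forward uses neither freedom, so our
  results also hold for causal relays of power $Q/2$ each.

\item We may assume that $\E|X|^2=nP$. Otherwise we add a suitable
  fixed vector to all codewords and let the relays subtract it.

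\item If $X$ has IID Gaussian components, the maximal correlation
  between $Y_1$ and $Y_2$ is $P/(1+P)$. For a codebook it can tend to
  one, because a single bit that both relays can decode is enough.
  Such a bit costs the source no rate. A converse must therefore weigh
  the amount of structure that the relays can detect.
\end{enumerate}

\section{Main Results}
We state a necessary condition for achievability and a sufficient one.
Their proofs are in Section~\ref{sec:proofs}. The necessary condition
is our contribution.

\begin{thm}\label{thm:converse}
  For every $P>0$ there is a finite $Q_0(P)$ with the following
  property. If $Q\ge Q_0(P)$, then for every $n$, every codebook, and
  all relay mappings that satisfy \eqref{eq:power},
  \[
    \frac1n I(X;\Yd)\le\RAF(P,Q).
  \]
  Hence, by Fano's inequality, $C(P,Q)\le\RAF(P,Q)$.
\end{thm}

The sufficient condition is the known rate of uncoded relaying.

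\begin{thm}[\cite{SG}]\label{thm:uncoded}
  For all $P,Q>0$ we have $C(P,Q)\ge\RAF(P,Q)$.
\end{thm}

Together the two theorems give the capacity.

\begin{cor}\label{cor:capacity}
  For every $P>0$,
  \[
    C(P,Q)=\frac12\log\Bigl(1+\frac{2PQ}{1+P+Q}\Bigr),
    \qquad\text{if } Q\ge Q_0(P),
  \]
  so that uncoded relaying is optimal for all such $Q$.
\end{cor}

For $Q\ge2P$ the cut-set bound equals $\frac12\log(1+2P)$. Since
$C(P,Q)$ is nondecreasing in $Q$, Corollary~\ref{cor:capacity} shows
that this value is never attained, and it gives the speed of approach.

\begin{cor}
  For all $P,Q>0$ we have $C(P,Q)<\frac12\log(1+2P)$, and
  \[
    \lim_{Q\to\infty}Q\Bigl(\frac12\log(1+2P)-C(P,Q)\Bigr)
    =\frac{P(1+P)}{1+2P}.
  \]
\end{cor}

\noindent
{\bf Note:} Some threshold is needed. For $Q<1+P$, decode-and-forward
achieves $\frac12\log(1+\min\{P,2Q\})>\RAF$, so $Q_0(P)\ge1+P$. The
threshold that our proof produces is large, and we have not evaluated
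it. The smallest threshold, the capacity at intermediate relay powers,
and the asymmetric network remain open.

\section{Notes on the Derivations}\label{sec:proofs}

Put
\[
  q=\frac{Q}{1+P},\quad K=1+q,\quad k=\frac1K,\quad
  \tau=\frac{P}{1+P},\quad m_0=\frac{P}{1+2P},\quad
  m=\frac{P}{1+2P(1-k)} .
\]
Large $Q$ means small $k$. Note that $m\ge m_0=\tau/(1+\tau)$ and
$m_0<1/2$.

For Theorem~\ref{thm:uncoded}, let $X_i=\sqrt{q/2}\,Y_i$. This turns
the network into a Gaussian channel of SNR $2Pq/(1+q)$, whose capacity
is $\RAF$.

The remainder of the section proves Theorem~\ref{thm:converse}. We
attach to each relay a nonincreasing function $\psi_i$, its profile,
and we derive three upper bounds on the rate that are linear in the
profiles. Each bound has an error term proportional to the
non-Gaussianity of $X$. We then find a positive combination of the
bounds in which the profiles contribute nothing positive and the error
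terms are outweighed.

\subsection{Conventions}
Fix $n$ and a code with $\E|X|^2=nP$, and assume $K\ge2$. We must show
that
\[
  \Delta\triangleq\frac2nI(X;\Yd)-2\RAF
\]
is not positive. Write $Z_{\mathrm d}=Z_1'+Z_2'$ with independent
$Z_i'\sim\mathcal N(0,\frac12 I)$, and set
\[
  U_i=X_i+Z_i',\qquad \mathbf U=(U_1,U_2),\qquad\mathbf Y=(Y_1,Y_2).
\]
Then $\Yd=U_1+U_2$. The \emph{reference model} is the one in which
$X\sim\mathcal N(0,PI)$ and $X_i=\sqrt{q/2}\,Y_i$. There $U_i$ is a
Gaussian observation of $Y_i$ of precision $q$. The \emph{excess} of
an entropy or of a mutual information is $2/n$ times the difference
between its value and its value in the reference model. Thus $\Delta$
is the excess of $I(X;\Yd)$.

For random vectors let $\ip AB=\frac1n\E[A^{\mathsf T}B]$ and
$\|A\|^2=\ip AA$. A \emph{linear variable} is a combination, with
scalar coefficients, of $X$, $Z_1$, $Z_2$, and auxiliary standard
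Gaussian vectors that are independent of the network. The letter $G$,
with any decoration, denotes such an auxiliary vector. For a family
$\cA$ of linear variables, $\lin(\cdot|\cA)$ is the orthogonal
projection on its span. Inner products of linear variables are the
same as in the reference model. Given $Y_i$, the vector $U_i$ is
independent of all linear variables.

We use the following fact. A linear variable that is orthogonal to $X$
and to $\cA$ contains no $X$, and its Gaussian part is orthogonal to
the Gaussian parts of $\cA$. It is therefore independent of $(X,\cA)$.

We also use the following published results.
\begin{itemize}
\item \emph{The entropy power inequality} in Lieb's form \cite{Lieb}.
  For independent $A,B$ and $w\in[0,1]$,
  \begin{equation}\label{eq:epi}
    h(\sqrt w A+\sqrt{1-w}\,B)\ge w\,h(A)+(1-w)\,h(B),
  \end{equation}
  with equality for Gaussians of the same covariance.
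\item \emph{The I-MMSE relation} \cite{GSV,PV}. Let $S$ be a
  combination of fixed square-integrable vectors, with coefficients
  that depend smoothly on a parameter, and let $G$ be independent of
  these vectors and of $V$. With a dot denoting the derivative,
  \begin{equation}\label{eq:immse}
    \tfrac1n\dot I(S;S+G|V)=\ip{S-\E[S|V,S+G]}{\dot S}.
  \end{equation}
\item \emph{Its integral form} \cite{GSV}. For square-integrable $Y$
  with $h(Y|V)$ finite, and for any $p>0$,
  \begin{equation}\label{eq:hint}
    \frac2nh(Y|V)-\log\frac{2\pi e}{p}
    =\int_0^\infty\Bigl(\bigl\|Y-\E[Y|V,\sqrt uY+G]\bigr\|^2
    -\frac1{p+u}\Bigr)du .
  \end{equation}
\end{itemize}

\subsection{The Non-Gaussianity of the Codebook}
For $t\ge0$ define
\[
  \Gamma(t)=\frac1{1/P+t}-\bigl\|X-\E[X|\sqrt tX+G]\bigr\|^2\ge0,
  \qquad d(t)=\int_0^t\Gamma(t')\,dt'.
\]
A family $\cC$ of linear variables \emph{has SNR $t$} if
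$\|X-\lin(X|\cC)\|^2=(1/P+t)^{-1}$. As an observation of $X$ it is
then equivalent to $\sqrt tX+G$. Hence
\begin{equation}\label{eq:snr}
  \|\E[X|\cC]-\lin(X|\cC)\|^2=\Gamma(t),\qquad
  \text{and $I(X;\cC)$ has excess $-d(t)$.}
\end{equation}

\begin{lem}\label{lem:g}
  Let $0<t_1<t_2$ and $g=\sup_{t\le t_1}\Gamma(t)$. Then
  \[
    d(t_2)\ge\frac{t_2-t_1}{(1+Pt_2)^2}\,g .
  \]
\end{lem}
\begin{IEEEproof}
  Observe $tX+W(t)$, where $W$ is a standard Brownian motion. Let
  $N_t$ be $1/P+t$ times the error of the conditional mean of $X$ at
  time $t$. For $t'>t$, the vector $N_t-W(t')+W(t)$ is $1/P+t'$ times
  the error of some estimate available at time $t'$. So
  $\|N_{t'}\|^2\le\|N_t\|^2+t'-t$. This says that
  $(1+Pt)^2\Gamma(t)$ is nondecreasing. Now integrate $\Gamma$ over
  $[t_1,t_2]$.
\end{IEEEproof}

\subsection{The Profile of a Relay}
In this subsection we consider one relay and drop its index, so that
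$Y=X+Z$ and $U=f(Y)+Z'$. The \emph{index} $a$ of a family $\cA$ of
linear variables is defined by $\|Y-\lin(Y|\cA)\|^2=1/(1+a)$. In the
reference model the variance of $Y$ given $(U,\cA)$ is $1/(K+a)$. Put
\[
  N_\cA=(K+a)\bigl(Y-\E[Y|U,\cA]\bigr),\qquad
  L_\cA=(1+a)\bigl(Y-\lin(Y|\cA)\bigr),\qquad
  \psi_\cA=\|N_\cA\|^2-(K+a).
\]
Let $H(\cA)$ be the excess of $h(Y|U,\cA)$. It is finite because
$I(Y;U)$ is.

Let $Y(s)=sY+W(s)$, with $W$ an independent Brownian motion. Let
$\cB_s$ consist of $X$, the path of $Y(\cdot)$ up to time $s$, and one
independent vector $G'$. Then $\lin(Y|\cB_s)=(X+Y(s))/(1+s)$, the
index is $s$, and $L_{\cB_s}$ is independent of $\cB_s$. The
\emph{profile} is $\psi(s)=\psi_{\cB_s}$. It is continuous, because
the minimum mean squared error is continuous in the SNR. Writing
$H(s)$ for $H(\cB_s)$, we get from \eqref{eq:hint}
\begin{equation}\label{eq:H}
  H(s)=\int_s^\infty\frac{\psi(t)}{(K+t)^2}\,dt .
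\end{equation}

Suppose that $\cA$ lies in the span of $\cB_s$. The variable
$\xi=L_{\cB_s}-L_\cA$ is orthogonal to $Y$ and to $\cA$, and
$\|\xi\|^2=s-a$. In $\eta_s=N_\cA+\xi-N_{\cB_s}$ the explicit
multiples of $Y$ cancel. So $\eta_s$ is a function of $(U,\cB_s)$ and
is orthogonal to $N_{\cB_s}$. Consequently
\begin{equation}\label{eq:pyth}
  \psi_\cA+2\ip{N_\cA}{\xi}-\psi(s)=\|\eta_s\|^2 .
\end{equation}
If $\cA=\cB_{s'}$ with $s'<s$, then $\xi=W(s')-W(s)$ and the inner
product vanishes. Hence \emph{$\psi$ is nonincreasing}.

For Gaussian $X$ the inner product in \eqref{eq:pyth} always vanishes,
since regressions are then linear. For a general $X$ we bound it in
Lemma~\ref{lem:cross}. Fix $t_1\in(1,2)$, $\Lambda\ge1$, and
$\varepsilon\in(0,1)$, to be chosen later. Let $g$ be as in
Lemma~\ref{lem:g}, and put
\[
  \tilde\psi(s)=(1-\varepsilon)\psi(s)+\varepsilon\psi(s+\Lambda).
\]
Consider $A=\theta X+\lambda Y+G$, where here $G$ may be any standard
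Gaussian vector independent of $(X,Y,U)$. We call $A$
\emph{admissible} if
\[
  \theta,\lambda\ge0,\qquad\theta\lambda\le1,\qquad
  1+\theta^2+1/\Lambda\le t_1 .
\]
Let $E=X-\lin(X|Y,A)$, and let $\alpha$ be the coefficient of $Y$ in
$\lin(X|Y,A)$. Gaussian regression gives the following values for the
index of $A$, for $\|E\|^2$, and for $\alpha$:
\begin{equation}\label{eq:regr}
  a(\theta,\lambda)=-\tau+\frac{(\lambda+\theta\tau)^2}{1+\theta^2\tau},
  \qquad \|E\|^2=\frac{\tau}{1+\theta^2\tau},\qquad
  \alpha=(1-\theta\lambda)\|E\|^2 .
\end{equation}

\begin{lem}\label{lem:cross}
  Let $A$ be admissible, let $u\ge0$, and let
  $\cA=(A,\sqrt uY+G'')$. Then for every $\gamma\in\R$,
  \[
    \psi_\cA+\gamma\ip{N_\cA}{E}\ \ge\
    \tilde\psi(\lambda^2+u)-(|\gamma|+2)^2g/\varepsilon .
  \]
\end{lem}
\begin{IEEEproof}
  Only the joint law of $(X,Y,U,\cA)$ matters. So we may take
  $A=\theta X+Y(\lambda^2)/\lambda$, or $A=\theta X+G'$ if
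  $\lambda=0$, and we may take the second observation to be
  $Y(\lambda^2+u)-Y(\lambda^2)$. Then $\cA$ lies in the span of
  $\cB_s$ for all $s\ge\lambda^2+u$. Also $E=X-\lin(X|Y,\cA)$.

  Put $\chi=\ip{N_\cA}{E}$. If a linear variable $\xi$ is orthogonal
  to $(Y,\cA)$, then $\xi-\ip\xi XE/\|E\|^2$ is orthogonal to
  $(X,Y,\cA)$, and hence independent of $(Y,U,\cA)$. Therefore
  \begin{equation}\label{eq:chi}
    \ip{N_\cA}{\xi}=\frac{\ip\xi X}{\|E\|^2}\,\chi .
  \end{equation}
  For $\xi=L_{\cB_s}-L_\cA$ we have $\ip\xi X=-\alpha$. With
  $x=\psi_\cA-2(1-\theta\lambda)\chi$, equation \eqref{eq:pyth}
  becomes
  \begin{equation}\label{eq:x}
    x-\psi(s)=\|\eta_s\|^2\ge0,\qquad s\ge\lambda^2+u .
  \end{equation}

  Now fix $s=\lambda^2+u+\Lambda$ and let
  $\cC=(\cA,\lin(Y|\cB_s))$. Since $Y-\lin(Y|\cB_s)$ is independent of
  $\cB_s$, the chain $X\to\cC\to(Y,U)$ is Markov. In particular $\cC$
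  has the same SNR as $(\cC,Y)$. Given $Y$, the family $\cC$ carries
  two independent observations of $X$, namely $\theta X+G$ and
  $(1-\theta\lambda)X+W(s)-W(s-\Lambda)$. The SNR of $\cC$ is thus
  \[
    1+\theta^2+(1-\theta\lambda)^2/\Lambda\le t_1 .
  \]
  Let $E'=X-\lin(X|\cC)$ and $\zeta=\E[E'|\cC]$. Then $E'$ is
  orthogonal to $(Y,\cA)$, and $\|\zeta\|^2\le g$ by \eqref{eq:snr}.
  By the Markov property,
  \[
    \ip{N_\cA}{E'}=\ip{N_\cA}{\zeta}
    =\ip{\eta_s+N_{\cB_s}-L_{\cB_s}+L_\cA}{\zeta}
    =\ip{\eta_s}{\zeta}.
  \]
  The last step holds because $\zeta$ is a function of $\cB_s$ and
  $\ip{L_\cA}{\zeta}=\ip{L_\cA}{E'}=0$.

  By \eqref{eq:chi} the left side equals $\chi\|E'\|^2/\|E\|^2$. The
  ratio is at least $1/2$, because both SNRs lie in $[1,2]$. So
  \eqref{eq:x} and the Cauchy--Schwarz inequality give
  $\chi^2\le4g\,(x-\psi(s))$. It follows that
  \[
    \psi_\cA+\gamma\chi\ \ge\ x-(|\gamma|+2)|\chi|\ \ge\
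    x-\varepsilon\bigl(x-\psi(s)\bigr)-(|\gamma|+2)^2g/\varepsilon .
  \]
  Finally, $x\ge\psi(\lambda^2+u)$ by \eqref{eq:x}.
\end{IEEEproof}

We next pass from estimation errors to entropies. Define
\[
  F(a,b,c)=\int_a^\infty\frac{\tilde\psi(\max\{b,t+c\})}{(K+t)^2}\,dt .
\]

\begin{lem}\label{lem:ent}
  Let $A$ be admissible, with parameters $(\theta,\lambda)$ and index
  $a$. For some $C_P$ that depends only on $P$, the following hold.
  \begin{enumerate}
  \item[(i)] If $\lambda^2\le a+c$, then
    $H(A)\ge F(a,a+c,c)-4g/(\varepsilon(K+a))$.
  \item[(ii)] If $\lambda\le\ell\le1$ and $c=\ell^2-a(\theta,\ell)$,
    then $H(A)\ge F(a,\ell^2,c)-C_P\,g/\varepsilon$.
  \item[(iii)] If $3/2+1/\Lambda\le t_1$, then
    $H(\emptyset)\ge F(-\tau,0,c_0)-C_P\,g/\varepsilon$, where
    $c_0=2\tau/(2+\tau)<\tau$.
  \end{enumerate}
\end{lem}
\begin{IEEEproof}
  For (i), apply \eqref{eq:hint} with $V=(U,A)$ and $p=K+a$. Then use
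  Lemma~\ref{lem:cross} with $\gamma=0$ and the monotonicity of
  $\tilde\psi$.

  For the other parts we vary the parameters of $A$. We have
  \[
    h(Y|U,A)=h(Y|U)-I(\theta X+\lambda Y;A|U)+I(X;A|Y),
  \]
  and we differentiate this by \eqref{eq:immse}. Let
  $D=Y-\E[Y|U,A]=N_A/(K+a)$, and note that
  \[
    X-\E[X|U,A]=\alpha D+E-\E[E|U,A].
  \]

  (ii) Fix $\theta$ and increase $\lambda$ to $\ell$. The observation
  stays admissible, and
  \[
    -\frac2n\frac{d}{d\lambda}h(Y|U,A)
    =2(\lambda+\theta\alpha)\|D\|^2+2\theta\ip DE,\qquad
    \frac{da}{d\lambda}=2(\lambda+\theta\alpha)
    =\frac{2(\lambda+\theta\tau)}{1+\theta^2\tau}.
  \]
  Hence, with $\gamma=(K+a)\theta/(\lambda+\theta\alpha)$,
  \begin{equation}\label{eq:path}
    -\frac{dH(A)}{da}\ge\frac{\psi_A+\gamma\ip{N_A}E}{(K+a)^2}.
  \end{equation}
  Here $|\gamma|\le2(K+a)/\tau$ and $K+a\ge1$. By
  Lemma~\ref{lem:cross} with $u=0$, the right side is at least
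  $\tilde\psi(\ell^2)/(K+a)^2-(2/\tau+2)^2g/\varepsilon$. Integrate
  over the range of $a$, whose length is at most $4$, and apply (i) at
  the endpoint.

  (iii) Fix $\lambda=0$ and increase $\theta^2$ from $0$ to $1/2$. The
  index moves from $-\tau$ to $-c_0$, with $da/d(\theta^2)=\alpha^2$.
  Moreover
  \begin{align*}
    -\frac2n\frac{d}{d(\theta^2)}h(Y|U,A)
    &=\|X-\E[X|U,A]\|^2-\|X-\E[X|Y,A]\|^2\\
    &=\alpha^2\|D\|^2+2\alpha\ip DE+\|\E[E|Y,A]\|^2-\|\E[E|U,A]\|^2 .
  \end{align*}
  The last difference is nonnegative, because $\E[E|U,A]$ is a
  conditional expectation of $\E[E|Y,A]$. So \eqref{eq:path} holds
  with $\gamma=2(K+a)/\alpha\le3(K+a)/\tau$, and we finish as in (ii).
\end{IEEEproof}

\subsection{The Coherent Gain}
We restore the relay index. The next lemma takes the place of the
correlation bound in \cite{LT}.

\begin{lem}\label{lem:mac}
  With $\beta=(1+q)/(2qP)$,
  \[
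    2(1+\beta)\Delta\le\sum_{i=1}^2
    \Bigl[H_i(0)+2\beta\bigl(H_i(0)-H_i(\emptyset)\bigr)\Bigr].
  \]
\end{lem}
\begin{IEEEproof}
  Excesses do not change under scaling. We scale $U_1,U_2,\Yd$ by a
  common factor so that \eqref{eq:power} reads
  $\|U_1\|^2+\|U_2\|^2\le2$. Let $r=\ip{U_1}{U_2}$. Its reference
  value is $\rho=qP/(1+Q)$, and $\beta=(1-\rho)/(2\rho)$. Let $y$ and
  $J$ be the excesses of $h(\Yd)$ and of $I(U_1;U_2)$. Since
  $\|\Yd\|^2\le2+2r$,
  \begin{equation}\label{eq:y}
    y\le\frac{r-\rho}{1+\rho}.
  \end{equation}

  Let $V=\Yd+\sqrt\nu G$ with $\nu=(1-\rho^2)/\rho$. Then
  \[
    I(U_1;U_2)\ge I(U_1;U_2)-I(U_1;U_2|V)
    =h(V)-h(V|U_1)-h(V|U_2)+h(\sqrt\nu G).
  \]
  By the choice of $\nu$, equality holds in the reference model. By
  \eqref{eq:epi} with $w=2\rho/(1+\rho)$, the excess of $h(V)$ is at
  least $wy$. Next, $h(V|U_1)\le h(U_2-\rho U_1+\sqrt\nu G)$, and
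  likewise for $U_2$. So the excess of $h(V|U_1)+h(V|U_2)$ is at most
  \[
    2\log\frac{\nu+1+\rho^2-2\rho r}{\nu+1-\rho^2}
    \le-\frac{4\rho^2}{1-\rho^2}\cdot\frac{r-\rho}{1+\rho}.
  \]
  With \eqref{eq:y} this gives
  $J\ge\bigl(w+4\rho^2/(1-\rho^2)\bigr)y=y/\beta$.

  Given $X$, the vectors $U_1$ and $U_2$ are independent. Hence
  \[
    I(U_1;U_2)\le I(X;U_1)+I(X;U_2)-I(X;\Yd),
  \]
  with equality in the reference model. Also
  $I(X;U_i)=I(X;Y_i)+h(Y_i|U_i,X)-h(Y_i|U_i)$, and the excess of
  $I(X;Y_i)$ is not positive. Therefore
  \[
    J\le\sum_i\bigl(H_i(0)-H_i(\emptyset)\bigr)-\Delta .
  \]
  Finally, $h(U_i|X)=h(U_i|Y_i)+h(Y_i|X)-h(Y_i|U_i,X)$ has excess
  $-H_i(0)$. By \eqref{eq:epi}, the excess of $h(\Yd|X)$ is at least
  $-\frac12\sum_iH_i(0)$. Thus
  $\Delta\le\beta J+\frac12\sum_iH_i(0)$, and the lemma follows.
\end{IEEEproof}

\subsection{A Family of Genies}
Let $\sigma\ge0$ and $v_1,v_2>0$. Write $|v|^2=v_1^2+v_2^2$,
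$w_i=v_i^2/|v|^2$, and $\bar v=v_1+v_2$. Put $\tilde Y_i=Y_i-kX$. The
genie is $T=(T_0,T_1,T_2)$, where
\[
  T_0=v_1\tilde Y_1+v_2\tilde Y_2+G_0,\qquad
  T_i=\sigma\tilde Y_i+\sqrt\sigma\,G_i,\quad i=1,2 .
\]
In the reference model, the precision matrix of $(X,Y_1,Y_2)$ given $T$
is, per component, that of the quadratic form
\[
  x^2/P+\sum_i(y_i-x)^2+\sigma\sum_i(y_i-kx)^2
  +\Bigl(\sum_iv_i(y_i-kx)\Bigr)^2 .
\]
Its $(x,x)$ entry is $p_0=1/P+2+2\sigma k^2+k^2\bar v^2$. Its
$(x,y_i)$ entry is $-p_i$, where $p_i=1+\sigma k+kv_i\bar v$. We
require that
\begin{equation}\label{eq:indep}
  v_1v_2=p_1p_2/p_0 .
\end{equation}
Eliminating $x$ shows that $Y_1$ and $Y_2$ are then independent given
$T$ in the reference model. It also shows that $A_i=\lin(Y_i|T)$ has,
for Relay~$i$, the index
\begin{equation}\label{eq:ai}
  a_i=\sigma+v_i^2-p_i^2/p_0 .
\end{equation}

\begin{lem}\label{lem:genie}
  Assume \eqref{eq:indep}, and let $t$ be the SNR of $T$. Then
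  \begin{equation}\label{eq:genie}
    \Delta\le-d(t)+\sum_{i=1}^2\Bigl[(1-w_i)H_i(\sigma)
    +w_iH_i(\sigma+|v|^2)-H_i(A_i)\Bigr].
  \end{equation}
  Moreover,
  \begin{equation}\label{eq:slope}
    \frac{1-w_i}{K+\sigma}+\frac{w_i}{K+\sigma+|v|^2}-\frac1{K+a_i}
    =-mk^2,\qquad i=1,2 .
  \end{equation}
\end{lem}
\begin{IEEEproof}
  We start from
  \[
    I(X;\Yd)\le I(X;\mathbf U,T)
    \le I(X;T)+\sum_ih(U_i|A_i)-h(\mathbf U|X,T).
  \]
  Subtracting $h(\mathbf U|\mathbf Y)=\sum_ih(U_i|Y_i)$ from each of
  the last two terms turns them into mutual informations. This gives
  \begin{equation}\label{eq:g1}
    I(X;\Yd)\le I(X;T)+\sum_i\bigl[h(Y_i|A_i)-h(Y_i|U_i,A_i)\bigr]
    -h(\mathbf Y|X,T)+h(\mathbf Y|\mathbf U,X,T).
  \end{equation}
  Given $V=(\mathbf U,X,T_1,T_2)$, the vectors $Y_1$ and $Y_2$ are
  independent, and $T_0$ is equivalent to
  $\sum_i\sqrt{w_i}\,(|v|Y_i+G_i')$. By \eqref{eq:epi},
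  $I(\mathbf Y;T_0|V)\ge\sum_iw_iI(Y_i;|v|Y_i+G_i'|V)$. Equivalently,
  \begin{equation}\label{eq:g2}
    h(\mathbf Y|\mathbf U,X,T)\le\sum_i\Bigl[(1-w_i)h(Y_i|U_i,\cB_\sigma)
    +w_ih(Y_i|U_i,\cB_{\sigma+|v|^2})\Bigr],
  \end{equation}
  where in the $i$-th term $\cB_s$ is the family of Relay~$i$.

  We claim that \eqref{eq:g1} and \eqref{eq:g2} are equalities in the
  reference model. There, given $(X,U_i)$, the vector $Y_i$ has
  variance $k$, and its mean is $kX$ plus a function of $U_i$. So
  $(\tilde Y_1,\tilde Y_2,T)$ is independent of $X$ given $\mathbf U$.
  Also, $\Yd$ is a sufficient statistic of $\mathbf U$ for $X$, and
  $A_i$ is a sufficient statistic of $T$ for $Y_i$. By
  \eqref{eq:indep}, $U_1$ and $U_2$ are independent given $T$. Finally,
  $Y_1$ and $Y_2$ have the same variance given $V$. This proves the
  claim.

  We may therefore pass to excesses. The excess of $h(Y_i|A_i)$ is not
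  positive and that of $h(\mathbf Y|X,T)$ is zero. With
  \eqref{eq:snr} we obtain \eqref{eq:genie}.

  The left side of \eqref{eq:slope} is the reference variance of $Y_i$
  given $(\mathbf U,X,T)$ minus that given $(\mathbf U,T)$. Given
  $(\mathbf U,T)$, the vector $Y_i$ is the sum of the independent
  vectors $\tilde Y_i$ and $kX$, and $X$ has variance $m$. This gives
  \eqref{eq:slope}.
\end{IEEEproof}

\subsection{Step Responses}
From now on $O(\cdot)$ and $o(\cdot)$ refer to $k\to0$. They may
depend on $P$ and on constants that are fixed before $k$. They are
uniform in $n$, in the code, and in the variables $s$ and $\sigma$.

We regard $H(b)$ and $F(a,b,c)$ as linear functionals of the profile.
For a linear combination $\cL$ of such functionals, define its
\emph{response}
\[
  \widehat\cL(s)=(K+s)^2\,\cL[-\mathbf 1_{[s,\infty)}],\qquad s>0 .
\]
A profile is continuous and nonincreasing. It thus equals
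$\psi(0)-\int\mathbf 1_{[s,\infty)}\,d\pi(s)$ for a positive measure
$\pi$ on $(0,\infty)$. Since $H(0)$ is finite, all integrals converge
absolutely, and Fubini's theorem gives the following criterion:
\begin{equation}\label{eq:crit}
  \cL[1]=0\ \text{ and }\ \widehat\cL\le0\quad\Longrightarrow\quad
  \cL[\psi]\le0\ \text{ for every profile }\psi .
\end{equation}

The response of $H(b)$ is $-(K+s)^2/(K+\max\{b,s\})$. Hence
\begin{equation}\label{eq:rH}
  \widehat{H(b)}(s)\le-(K+s)+(b-s)^+ .
\end{equation}
In all our uses of $F=F(a,b,c)$ we have $0\le c\le b-a\le1$. The
response of $-F$ is never more than $(K+s)^2/(K+a)$. For $s>b$ it is
at most
\[
  (K+s)^2\Bigl(\frac{1-\varepsilon}{K+s-c}
  +\frac{\varepsilon}{K+s-\Lambda-1}\Bigr).
\]
Therefore
\begin{equation}\label{eq:rF}
  -\widehat F(s)\le K+s+
  \begin{cases}
    s-a+(s-a)^2/(K+a)&\text{for all }s,\\
    c+\varepsilon(\Lambda+1)+o(1)&\text{for }s>b .
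  \end{cases}
\end{equation}

For a genie and a relay, and for $b\ge\sigma$, define
\begin{equation}\label{eq:G}
  \cG=(1-w_i)H(\sigma)+w_iH(\sigma+|v|^2)-F(a_i,b,c)+mkH(0).
\end{equation}
By \eqref{eq:slope}, $\cG[1]=0$. Our genies will have $|v|=O(1)$ and
$\sigma k=o(1)$, so \eqref{eq:ai} gives
$a_i=\sigma+v_i^2-m_0+o(1)$. The response of $mkH(0)$ is
$-m(1+ks)\le-m_0$. From \eqref{eq:slope}, \eqref{eq:rH}, and
\eqref{eq:rF} we obtain
\begin{align}
  \widehat\cG(s)&=mks(1+ks),&&s\le\sigma,\label{eq:r1}\\
  \widehat\cG(s)&\le(1-w_i)(s-\sigma)+o(1),
  &&\sigma\le s\le\sigma+|v|^2,\label{eq:r2}\\
  \widehat\cG(s)&\le c-m_0+w_i(\sigma+|v|^2-s)^+
  +\varepsilon(\Lambda+1)+o(1),&&s>b .\label{eq:r3}
\end{align}

\subsection{Proof of Theorem~\ref{thm:converse}}

\emph{Constants.} All constants depend only on $P$, and we choose them
in the following order. First put
\[
  c_1=m_0-\frac{m_0^2}2,\qquad c_2=\frac{m_0^2}4,\qquad
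  \kappa=\frac{\tau-c_0}{2P},\qquad c_3=\frac{m_0\kappa}2 .
\]
Choose $s_*>0$ such that
\begin{equation}\label{eq:sstar}
  s\le\tfrac12c_2c_3\,(e^{c_2s/4}-1)\qquad\text{for all }s\ge s_* .
\end{equation}
Choose $\ell>0$ such that
\begin{equation}\label{eq:ell}
  \ell^2\le m_0,\qquad \ell^2+3s_*\ell/m_0\le c_3 .
\end{equation}
By \eqref{eq:regr}, $\ell^2-a(1,\ell)=m_0(1-\ell)^2<m_0(1-\ell)$. So
we can choose $\delta\in(0,\ell)$ so small that
\begin{equation}\label{eq:delta}
  \ell^2-a(\theta_\delta,\ell)+2\delta^2<m_0(1-\ell),\qquad
  \text{where }\theta_\delta=\frac{m_0}{\sqrt{m_0^2+\delta^2}}<1 .
\end{equation}
Choose $\Lambda\ge1$ and $t_1<t_2<2$ with
$1+\max\{\frac12,\theta_\delta^2\}+1/\Lambda<t_1$. Finally, choose
$\varepsilon$ so that $\varepsilon(\Lambda+1)$ is smaller than $c_2$,
than $(\tau-c_0)/2$, and than the difference between the two sides of
\eqref{eq:delta}. The claims below hold for all sufficiently small $k$.

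\medskip
\emph{First bound: symmetric genies.} Let $\Omega$ be the distribution
function
\[
  \Omega(s)=\min\bigl\{1,\ c_3k\,(e^{c_2s/4}-1)^+\bigr\}.
\]
Its support is $[0,\sigma_{\max}]$ with $\sigma_{\max}=O(\log K)$. For
$\sigma$ in this interval let $v_1=v_2=v_\sigma$, where
\[
  v_\sigma^2=\frac{m(1+\sigma k)^2}{1-2mk(1+\sigma k)}=m_0+o(1).
\]
This solves \eqref{eq:indep}, and $a_i=\sigma$.

Put $S_i=T_i+v_\sigma T_0$. Eliminating $x$ as before shows that $A_1$
is proportional to $S_1-k(p_1/p_0)(S_1+S_2)$. Up to $o(1)$ in the two
coefficients and in the noise variance, this is
\[
  m_0X+(\sigma+m_0)Y_1+\mathcal N\bigl(0,(\sigma+m_0+m_0^2)I\bigr),
\]
with noise independent of $(X,Y_1,U_1)$. After normalizing the noise
we get
\[
  \theta^2\le\tfrac13+o(1),\qquad\theta\lambda\le m_0+o(1),\qquad
  \lambda^2\le\sigma+m_0-\frac{m_0^2}{1+m_0}+o(1)\le\sigma+c_1 .
\]
So $A_1$ is admissible, and by symmetry so is $A_2$.
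Lemma~\ref{lem:ent}(i) applies with $c=c_1$, and its error term is
$O(k)g$.

Let $\cG_\sigma$ be \eqref{eq:G} with $b=\sigma+c_1$ and $c=c_1$. By
\eqref{eq:r1}--\eqref{eq:r3}, its response is at most $ks$ for
$s\le\sigma$, at most $1-c_2$ for $\sigma<s\le\sigma+2$, and at most
$-c_2$ for $s>\sigma+2$. Let
$\cG_{\mathrm s}=\int\cG_\sigma\,d\Omega(\sigma)$. Since
$\Omega'\le\frac{c_2}4(\Omega+c_3k)$, we have
$\Omega(s)-\Omega(s-2)\le\frac{c_2}2(\Omega(s)+c_3k)$. Hence
\[
  \widehat{\cG_{\mathrm s}}(s)\le
  ks\,\mathbf 1\{s\le\sigma_{\max}\}+c_3k-\tfrac12c_2\Omega(s).
\]
By \eqref{eq:sstar} this implies
\begin{equation}\label{eq:resp1}
  \widehat{\cG_{\mathrm s}}(s)\le k\bigl(\min\{s,s_*\}+c_3\bigr).
\end{equation}

The SNR of the genie is
$2(1-k)^2(\sigma+2v_\sigma^2)/(1+\sigma+2v_\sigma^2)$. It exceeds
$t_2$ once $\sigma$ exceeds a constant, and this event has
$\Omega$-probability $1-o(1)$. Averaging \eqref{eq:genie} over
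$\Omega$ thus gives
\begin{equation}\label{eq:B1}
  \Delta\le-\tfrac12d(t_2)
  +\sum_i\bigl(\cG_{\mathrm s}[\psi_i]-mkH_i(0)\bigr)+O(k)\,g .
\end{equation}

\medskip
\emph{Second bound: asymmetric genies.} Take $\sigma=0$ and
$v_1=\delta$. At $k=0$, equation \eqref{eq:indep} reads $v_1v_2=m_0$,
so it has a solution $v_2=m_0/\delta+o(1)$. Both $A_1$ and $A_2$ are
proportional to $T_0$. For Relay~$i$, with $j$ denoting the other
relay, the parameters are
\[
  \theta=\frac{v_j-k\bar v}{\sqrt{1+v_j^2}},\qquad
  \lambda=\frac{v_i}{\sqrt{1+v_j^2}} .
\]
Both pairs are admissible.

For Relay~2 we have
$\lambda^2=v_2^2-m_0^2/(1+\delta^2)+o(1)\le a_2+c_1$. We use
Lemma~\ref{lem:ent}(i) with $c=c_1$ and $b=a_2+c_1<|v|^2$. By
\eqref{eq:r2} for $s\le|v|^2$, and by \eqref{eq:r3} for $s>|v|^2$, the
functional \eqref{eq:G} has response at most $\delta^2+o(1)$
everywhere.

For Relay~1 we have $\lambda<\ell$ and $\theta=\theta_\delta+o(1)$. We
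use Lemma~\ref{lem:ent}(ii), so $b=\ell^2<|v|^2$. By \eqref{eq:r2},
the response is at most $\ell^2+o(1)$ for $s\le\ell^2$. By
\eqref{eq:r3}, for $s>\ell^2$ it is at most
\[
  \ell^2-a(\theta_\delta,\ell)-m_0+\delta^2
  +\varepsilon(\Lambda+1)+o(1).
\]

Let $\cG_{\mathrm a}$ be the sum of these two functionals. By
\eqref{eq:delta} and the choice of $\varepsilon$,
\begin{equation}\label{eq:resp2}
  \widehat{\cG_{\mathrm a}}(s)\le
  \begin{cases}3\ell^2,&s\le\ell^2,\\-m_0\ell,&s>\ell^2 .\end{cases}
\end{equation}
We add \eqref{eq:genie} to its version with the relays exchanged, and
we drop the terms $-d(t)\le0$. This gives
\begin{equation}\label{eq:B2}
  2\Delta\le\sum_i\bigl(\cG_{\mathrm a}[\psi_i]-2mkH_i(0)\bigr)
  +O(1)\,g .
\end{equation}

\medskip
\emph{Third bound: the coherent gain.} Put
$z=1-2\beta\tau/(K-\tau)\in(0,1)$ and
\[
  \cM=\frac{2\beta}z\Bigl(\frac K{K-\tau}H(0)-F(-\tau,0,c_0)\Bigr).
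\]
Then $\cM[1]=0$. We insert Lemma~\ref{lem:ent}(iii) into
Lemma~\ref{lem:mac} and divide by $z=1-o(1)$. Since
$1+2\beta-z=2\beta K/(K-\tau)$, the result is
\begin{equation}\label{eq:B3}
  \frac{2(1+\beta)}z\,\Delta\le\sum_i\bigl(H_i(0)+\cM[\psi_i]\bigr)
  +O(1)\,g .
\end{equation}
The response of $\frac K{K-\tau}H(0)$ is at most $-(K+s)-\tau$. From
\eqref{eq:rF} and $2\beta/z\ge1/P$ we get, for all $s>0$,
\begin{equation}\label{eq:resp3}
  \widehat\cM(s)\le\frac{2\beta}z
  \bigl(c_0-\tau+\varepsilon(\Lambda+1)+o(1)\bigr)\le-\kappa .
\end{equation}

\medskip
\emph{Combining the bounds.} Let $\omega=ks_*/(m_0\ell)$ and
$\mu=(1+2\omega)mk$. Both weights are $O(k)$, and $\mu\ge m_0k$. We
add \eqref{eq:B1}, $\omega$ times \eqref{eq:B2}, and $\mu$ times
\eqref{eq:B3}. The explicit terms $H_i(0)$ cancel, and we are left
with
\begin{equation}\label{eq:final}
  \Bigl(1+2\omega+\frac{2\mu(1+\beta)}z\Bigr)\Delta
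  \le\cL[\psi_1]+\cL[\psi_2]-\tfrac12d(t_2)+O(k)\,g,
\end{equation}
where $\cL=\cG_{\mathrm s}+\omega\cG_{\mathrm a}+\mu\cM$ satisfies
$\cL[1]=0$.

Note that $\mu\kappa\ge2c_3k$. By \eqref{eq:resp1}, \eqref{eq:resp2},
and \eqref{eq:resp3},
\[
  \frac{\widehat\cL(s)}k\le
  \begin{cases}
    \ell^2+c_3+3s_*\ell/m_0-2c_3,&s\le\ell^2,\\
    s_*+c_3-s_*-2c_3,&s>\ell^2 .
  \end{cases}
\]
The first expression is not positive by \eqref{eq:ell}, and the second
is negative. So $\cL[\psi_i]\le0$ by \eqref{eq:crit}.

By Lemma~\ref{lem:g}, the sum of the last two terms in
\eqref{eq:final} is not positive once $k$ is small enough. Hence
$\Delta\le0$ for all $k\le k_0$, where $k_0>0$ depends on $P$ but not
on $n$ or on the code. Theorem~\ref{thm:converse} follows with
$Q_0(P)=(1+P)/k_0$. \hfill$\blacksquare$

\end{document}
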